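\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}[section]

\begin{document}

\title{An elementary proof of the high-dimensional Gaussian approximation for winsorized means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kock and Preinerstorfer showed that winsorized means are approximately Gaussian over hyperrectangles in exponentially high dimension, even if the data have only $m>2$ moments and are adversarially contaminated. Their proof uses estimates for order statistics, a high-dimensional central limit theorem, a Gaussian comparison inequality and Nazarov's inequality. We give a short proof, with a slightly sharper bound, that invokes none of these results. A count of large observations replaces the winsorized mean by a bounded sum, and one interpolation compares this sum with the target Gaussian vector. The hyperrectangle moves during the interpolation, and its motion absorbs the interpolation error.
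\end{abstract}

\section{Introduction}

Consider i.i.d.\ random vectors $X_1,\dots,X_n$ in $\R^d$ having mean $\mu$ and covariance matrix $\Sigma$, and let $Z\sim\mathsf N_d(0,\Sigma)$. Denote by $\mc H$ the family of hyperrectangles
\[
H=\{x\in\R^d: u_j\le x_j\le v_j\text{ for }j=1,\dots,d\},\qquad -\infty\le u_j\le v_j\le\infty .
\]
For light-tailed data, the laws of $n^{-1/2}\sum_{i=1}^n(X_i-\mu)$ and $Z$ are uniformly close on $\mc H$ even when $\log(d)$ grows like a power of $n$, cf.~\cite{CCK17} and \cite{CCKK22}. This can fail if the coordinates only have $m>2$ moments. The main result of \cite{KP}, their Theorem 2.1, restores the approximation by winsorizing each coordinate at empirical quantiles. The estimator does not depend on $m$ and tolerates some adversarial contamination.

The original proof traps the winsorization points between population quantiles, at levels given by Lambert's $W$ function, using several lemmas of \cite{KPwins}. This places the estimator between two bounded sums. Each sum is approximated by its own Gaussian vector through the central limit theorem of \cite{CCKK22}, which in turn rests on an iterated randomized Lindeberg argument and on Stein kernels. Nazarov's inequality and a Gaussian comparison inequality then lead to $Z$. A case distinction keeps the variances of the bounded sums away from zero.

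Other work shortens parts of this route. For the maximum of trimmed means, \cite{Resende} avoids population quantiles by clipping at a deterministic level, using a counting argument of the kind found in \cite{ORico} and \cite{OResende}. He still relies on the theorem of \cite{CCKK22}. For sums whose covariance matrix matches that of the Gaussian vector, \cite{CCKK26} prove a comparison estimate by logistic smoothing, Slepian interpolation and the exchange of each summand with an independent copy. The cancellation of third-order terms by such an exchange appears earlier in \cite{FK}. We use all of these ideas.

The additional idea in the present paper is to \emph{move the hyperrectangle along the interpolation}. The usual way to bound the interpolation error is to show that a non-Gaussian vector is unlikely to lie near the boundary of the hyperrectangle, either recursively or by a separate estimate; cf.~the overview in Section 1 of \cite{CCKK26}. For the logistic function, however, the error is dominated, up to a negligible term, by a multiple of the derivative with respect to the threshold. A constant drift of the threshold therefore absorbs it. This has two consequences:
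\begin{itemize}
\item[i)] No boundary estimate for a non-Gaussian vector, and no recursion, is needed. Anti-concentration is used once, for $Z$, and follows from one integration by parts.
\item[ii)] The same drift absorbs the change of covariance caused by clipping. Hence there is no intermediate Gaussian vector, no Gaussian comparison inequality, no lower bound on the clipped variances and no case distinction on their size.
\end{itemize}

Our bound is somewhat sharper than the original one, but we do not claim the resulting range of dimensions as new. As reported by \cite{CC}, \cite{Kock26} shows that $\log(d)=o(n^{\frac{m-2}{3m-2}})$ is necessary for any statistic. He also shows that it suffices for winsorized means if $m\le4$, and suffices up to a logarithmic factor if $m>4$. We know that paper only through such summaries, and our account of \cite{CCKK26} follows their introduction.

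Section~\ref{sec:wins} states the theorem and outlines the argument, and Section~\ref{sec:trim} records the analogue for trimmed means. The complete proof is in Appendices~\ref{app:coupling}--\ref{app:proof}.

\section{Gaussian approximations for winsorized means}\label{sec:wins}

We work in the setting of \cite{KP}. In particular, $d\ge2$ and $n>3$, the dimension may depend on $n$, and limits refer to $n\to\infty$.

\begin{assumption}\label{ass}
For some $m\in(2,\infty)$ and $b_1,b_2\in(0,\infty)$, the i.i.d.\ vectors $X_1,\dots,X_n$ satisfy $\Sigma_{j,j}\ge b_1^2$ and $\E|X_{1,j}-\mu_j|^m\le b_2^m$ for every $j$. One observes random vectors $\tilde X_1,\dots,\tilde X_n$ such that $\tilde X_i\ne X_i$ for at most $\overline\eta_nn$ indices $i$, where $\overline\eta_n\in[0,1/2)$ is non-random.
\end{assumption}

The altered indices and their values may depend on the whole sample.

\subsection{The winsorized means}

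Fix $\lambda_1\in(1,\infty)$ and $\lambda_2\in(0,\infty)$, and put
\begin{equation}\label{eq:eps}
\eps_n=\lambda_1\overline\eta_n+\lambda_2\frac{\log(dn)}{n}.
\end{equation}
For $\eps_n<1/2$, let $\hat\alpha_j$ and $\hat\beta_j$ be the order statistics of $\tilde X_{1,j},\dots,\tilde X_{n,j}$ of ranks $\lceil\eps_nn\rceil$ and $\lfloor(1-\eps_n)n\rfloor+1$. With $\phi_{\alpha,\beta}(x)=(x\vee\alpha)\wedge\beta$, the vector $S_{n,W}$ of centered winsorized means has entries
\[
S_{n,W,j}=n^{-1/2}\sum_{i=1}^n\big(\phi_{\hat\alpha_j,\hat\beta_j}(\tilde X_{i,j})-\mu_j\big),\qquad j=1,\dots,d.
\]

\subsection{Gaussian approximation}

The quantity to be bounded is $\rho_{n,W}=\sup_{H\in\mc H}|\P(S_{n,W}\in H)-\P(Z\in H)|$.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, there is a constant $C=C(b_1,b_2,\lambda_1,\lambda_2,m)$ such that, whenever $\eps_n<1/2$,
\begin{equation}\label{eq:main}
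\rho_{n,W}\le C\sqrt{\log(d)}\,\bigg(\sqrt n\,\eps_n^{1-\frac1m}+\Big[\frac{\log^3(dn)}{n}\Big]^{\frac14}\bigg).
\end{equation}
Consequently, after enlarging $C$,
\begin{equation}\label{eq:KP}
\rho_{n,W}\le C\bigg(\Big[\frac{\log^{5-\frac2m}(dn)}{n^{1-\frac2m}}\Big]^{\frac14}+\Big[\overline\eta_n^{1-\frac1m}+\Big(\frac{\log(dn)}{n}\Big)^{1-\frac1m}\Big]\sqrt{n\log(d)}\bigg).
\end{equation}
Moreover, $\rho_{n,W}\to0$ provided that $\sqrt{n\log(d)}\,\overline\eta_n^{1-\frac1m}\to0$ and $\log(d)=o(n^\gamma)$, where $\gamma=\frac15\wedge\frac{m-2}{3m-2}$.
\end{theorem}

The bound in Theorem 2.1 of \cite{KP} is the right-hand side of~\eqref{eq:KP} plus the non-negative term
\[
C\bigg(\log^2(d)\Big[\overline\eta_n^{1-\frac2m}+\Big(\frac{\log(dn)}n\Big)^{1-\frac2m}\Big]\bigg)^{1/2},
\]
and their convergence statement has the smaller exponent $\frac{m-2}{5m-2}$ in place of $\gamma$. Thus Theorem~\ref{thm:main} contains their theorem in full.

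The proof first shows that $S_{n,W}$ is close to a sum $S$ of independent bounded vectors. Hyperrectangles are orthants $\{x\le y\}$ in dimension $2d$, and we smooth the indicator of such an orthant to $f(x-y)$, where $f(x)=(1+\sum_je^{x_j})^{-1}$. Raising all coordinates of $y$ at unit speed increases this function at the rate $w=f(1-f)$. After rescaling, and with $L=\log(dn)$, the path
\[
W_t=\sqrt t\,S+\sqrt{1-t}\,Z-y-(1-t)\kappa,\qquad 0\le t\le1,
\]
turns out to satisfy
\[
\Big|\frac{d}{dt}\E f(W_t)+\kappa\,\E w(W_t)\Big|\le C_0L\,\E w(W_t)+C_0e^{-L}
\]
for every drift $\kappa\in\R$. For $\kappa=\pm C_0L$, the function $t\mapsto\E f(W_t)$ is therefore monotone up to an error $C_0e^{-L}$, whatever the size of $\E w(W_t)$.

Apart from Taylor's formula and the inequalities of Markov and H\"older, we use two textbook facts about $Z\sim\mathsf N_d(0,\Sigma)$, both valid for singular $\Sigma$. The first is integration by parts: $\E[Z_jF(Z)]=\sum_k\Sigma_{j,k}\E\,\partial_kF(Z)$ for continuously differentiable $F$ with bounded gradient. The second is $\E\|Z\|_\infty\le(2\log(2d)\max_j\Sigma_{j,j})^{1/2}$, where $\|x\|_\infty=\max_j|x_j|$.

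\section{Trimmed means}\label{sec:trim}

Let $\bar X_{T,j}$ be the average of the order statistics of $\tilde X_{1,j},\dots,\tilde X_{n,j}$ with ranks from $\lceil\eps_nn\rceil$ to $\lfloor(1-\eps_n)n\rfloor+1$, and set $S_{n,T,j}=\sqrt n(\bar X_{T,j}-\mu_j)$. The same proof gives the following result, which implies Theorem 5.1 of \cite{KP}.

\begin{theorem}\label{thm:trim}
Theorem~\ref{thm:main} remains true with $S_{n,T}$ in place of $S_{n,W}$.
\end{theorem}

\appendix
\numberwithin{equation}{section}

\section{A useful coupling}\label{app:coupling}

Subtracting $\mu$ from all observations and dividing them by $b_2$ does not change $\rho_{n,W}$. We may thus assume $\mu=0$ and $b_2=1$, with $b_1/b_2$ as the new $b_1$. Write $\eps=\eps_n<1/2$ and define
\[
c=1-\lambda_1^{-1},\qquad K=e^{(1+1/\lambda_2)/c},\qquad M=(K/\eps)^{1/m},\qquad Y_{i,j}=\phi_{-M,M}(X_{i,j}).
\]
The next lemma is the counting argument mentioned in the introduction, adapted to winsorization and to arbitrary $\lambda_1$ and $\lambda_2$.

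\begin{lemma}\label{lem:clip}
With probability at least $1-1/n$, one has $-M\le\hat\alpha_j\le\hat\beta_j\le M$ for all $j$ and
\[
\Big\|S_{n,W}-n^{-1/2}\sum_{i=1}^nY_i\Big\|_\infty\le6\sqrt n\,\eps M.
\]
\end{lemma}

\begin{proof}
Let $N_j$ count the indices $i$ with $|X_{i,j}|>M$. Since $\P(|X_{1,j}|>M)\le M^{-m}=\eps/K$, we have $\E K^{N_j}\le(1+\eps)^n\le e^{\eps n}$. Hence, by~\eqref{eq:eps},
\[
\P(N_j\ge c\eps n)\le K^{-c\eps n}e^{\eps n}=e^{-\eps n/\lambda_2}\le\frac1{dn}.
\]
So with probability at least $1-1/n$ all $N_j$ are smaller than $c\eps n$. Work on this event, fix $j$, and call $i$ \emph{bad} if $|X_{i,j}|>M$ or $\tilde X_i\ne X_i$. As $\overline\eta_n\le(1-c)\eps$, fewer than $\eps n$ indices are bad.

With $\ell=\lceil\eps n\rceil\le(n+1)/2$, the points $\hat\alpha_j\le\hat\beta_j$ are the $\ell$th smallest and the $\ell$th largest of the $\tilde X_{i,j}$. Fewer than $\ell$ of these values lie outside $[-M,M]$, so both points lie inside. Thus $\phi_{\hat\alpha_j,\hat\beta_j}(\tilde X_{i,j})$ and $Y_{i,j}$ differ by at most $2M$. They are equal unless $i$ is bad or $\tilde X_{i,j}\notin[\hat\alpha_j,\hat\beta_j]$, and there are at most $\eps n+2(\ell-1)\le3\eps n$ such indices.
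\end{proof}

\section{Preparatory lemmas}\label{app:lemmas}

In this appendix all constants are absolute, $p\ge2$ is an integer, and $L\ge\log(p)$. Inequalities between vectors, and sums of a vector and a scalar, are read coordinatewise. For $x\in\R^p$ let
\[
f(x)=\frac1{1+\sum_{j=1}^pe^{x_j}},\qquad\pi_j(x)=e^{x_j}f(x),\qquad w=f\sum_{j=1}^p\pi_j=f(1-f).
\]
Because $pe^{-2L}\le e^{-L}$,
\begin{equation}\label{eq:smooth}
\ind\{x\le-2L\}-e^{-L}\le f(x)\le\ind\{x\le2L\}+e^{-L}.
\end{equation}
We have $\partial_jf=-f\pi_j$ and $\partial_k\pi_j=\pi_j(\ind\{j=k\}-\pi_k)$. Hence every derivative of $f$ is bounded, and
\begin{equation}\label{eq:d12}
\sum_j\partial_jf=-w,\qquad\sum_{j,k}|\partial_j\partial_kf|=f\sum_{j,k}\big|2\pi_j\pi_k-\ind\{j=k\}\pi_j\big|\le3w.
\end{equation}
For a direction $v\in\R^p$ put $\nu_k=\sum_j\pi_jv_j^k$. Then $\partial_vf=-f\nu_1$ and $\partial_v\nu_k=\nu_{k+1}-\nu_1\nu_k$, so that
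\[
\partial_v^4f=f\cdot(24\nu_1^4-36\nu_1^2\nu_2+6\nu_2^2+8\nu_1\nu_3-\nu_4).
\]
As $\sum_j\pi_j\le1$, H\"older's inequality gives $|\nu_k|\le\nu_4^{k/4}$ for $k\le4$, whence $|\partial_v^4f|\le75f\nu_4$. Moving $x$ by $u$ multiplies $f\pi_j=e^{x_j}f^2$ by at most $e^{3\|u\|_\infty}$. Therefore
\begin{equation}\label{eq:d4}
|\partial_v^4f(x+u)|\le Cf(x)\sum_j\pi_j(x)v_j^4\qquad\text{if }\|u\|_\infty\le2.
\end{equation}

The first lemma is a smooth substitute for Nazarov's inequality. Anti-concentration bounds in terms of the expected maximum are known from \cite{CCK15} and \cite{CCKK26}, and the latter paper also works with logistic weights.

\begin{lemma}\label{lem:anti}
If $Z\sim\mathsf N_p(0,\Sigma)$ and $\min_j\Sigma_{j,j}\ge b^2>0$, then $\E w(Z-y)\le b^{-2}\E\|Z\|_\infty$ for every $y\in\R^p$.
\end{lemma}

\begin{proof}
Evaluate all functions at $Z-y$. Integration by parts and $\Sigma_{j,k}\le(\Sigma_{j,j}+\Sigma_{k,k})/2$ give
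\[
\E\|Z\|_\infty\ge\E\sum_jZ_j\pi_j=\E\Big[\sum_j\Sigma_{j,j}\pi_j-\sum_{j,k}\Sigma_{j,k}\pi_j\pi_k\Big]\ge\E\Big[f\sum_j\Sigma_{j,j}\pi_j\Big]\ge b^2\E w.\qedhere
\]
\end{proof}

Now let $\xi_1,\dots,\xi_n$ be independent centered random vectors with sum $S$, and let $Z$ be a centered Gaussian vector of the same dimension with covariance matrix $\Sigma$. For $\delta>0$ consider the conditions
\begin{equation}\label{eq:cond}
\max_i\|\xi_i\|_\infty\le\delta,\qquad\max_{j,k}|\E S_jS_k-\Sigma_{j,k}|\le\delta^2L,\qquad\max_j\sum_{i=1}^n\E\xi_{i,j}^4\le\delta^4L.
\end{equation}
The following lemma is the core of the proof. It requires no lower bound on any variance.

\begin{lemma}\label{lem:drift}
There is an absolute constant $C_0$ such that, if~\eqref{eq:cond} holds in $\R^p$ with $\delta=1$, then for every $y\in\R^p$
\[
\E f(Z-y+C_0L)-C_0e^{-L}\le\E f(S-y)\le\E f(Z-y-C_0L)+C_0e^{-L}.
\]
\end{lemma}

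\begin{proof}
Let $\xi_i^*$ be a copy of $\xi_i$, with $Z$ and all the $\xi_i,\xi_i^*$ independent, and put $D_i=\xi_i-\xi_i^*$. For $\kappa\in\R$ define
\[
W_t=\sqrt t\,S+\sqrt{1-t}\,Z-y-(1-t)\kappa,\qquad\psi(t)=\E f(W_t).
\]
The function $\psi$ is continuous on $[0,1]$. Fix $t\in(0,1)$ and write $W=W_t$. By integration by parts in $Z$ and~\eqref{eq:d12},
\begin{equation}\label{eq:psi}
\psi'(t)+\kappa\,\E w(W)=\frac1{2\sqrt t}\sum_i\E\langle\xi_i,\nabla f(W)\rangle-\frac12\sum_{j,k}\Sigma_{j,k}\E\,\partial_j\partial_kf(W).
\end{equation}

To expand the first sum, let $h_i(s)=\E f(W-sD_i)$. Since $\xi_i^*$ is centered and independent of $W$,
\[
h_i'(0)=-\E\langle\xi_i,\nabla f(W)\rangle,\qquad h_i''(0)=\E\sum_{j,k}D_{i,j}D_{i,k}\,\partial_j\partial_kf(W).
\]
Exchanging $\xi_i$ and $\xi_i^*$ turns $(W,D_i)$ into $(W-\sqrt tD_i,-D_i)$ and preserves its law. Thus $h_i(s)=h_i(\sqrt t-s)$, so both $h_i'$ and $h_i'''$ vanish at $\tau=\sqrt t/2$. Taylor's formula for $h_i'(\tau)$ about $0$, the mean value theorem for $h_i'''$, and~\eqref{eq:d4} now yield
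\[
|h_i'(0)+\tau h_i''(0)|\le\frac{\tau^2}2\sup_{[0,\tau]}|h_i'''|\le\frac{\tau^3}2\sup_{[0,\tau]}|h_i^{(4)}|\le C\tau^3\,\E\Big[f(W)\sum_j\pi_j(W)D_{i,j}^4\Big].
\]
Inserting this into~\eqref{eq:psi} and using~\eqref{eq:d12}, we obtain
\begin{equation}\label{eq:V}
|\psi'(t)+\kappa\,\E w(W)|\le C\,\E[Vw(W)],
\end{equation}
where $V$ is the largest of the $2p^2+p$ variables
\[
\pm\Big(\frac12\sum_iD_{i,j}D_{i,k}-\Sigma_{j,k}\Big)\qquad\text{and}\qquad\sum_iD_{i,j}^4.
\]

Let $U$ be one of these variables. By~\eqref{eq:cond} and $\E D_{i,j}^4\le16\,\E\xi_{i,j}^4$, we have $\E U\le16L$, and $U$ is a constant plus a sum of independent terms $U_i$ with $|U_i|\le16$ and $\sum_i\E U_i^2\le256L$. Since $e^u\le1+u+Cu^2$ for $|u|\le16$, it follows that $\E e^U\le\exp(\E U+C\sum_i\E U_i^2)$. Summing over the variables and recalling $p\le e^L$ gives $\E e^V\le e^{(C_1-1)L}$ for an absolute constant $C_1$. As $0\le w\le1$,
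\[
\E[Vw(W)]\le C_1L\,\E w(W)+\E e^{V-C_1L}\le C_1L\,\E w(W)+e^{-L}.
\]
Together with~\eqref{eq:V} this shows, for an absolute constant $C_0$ and all $\kappa\in\R$, that
\[
|\psi'(t)+\kappa\,\E w(W_t)|\le C_0L\,\E w(W_t)+C_0e^{-L},\qquad0<t<1.
\]
The choice $\kappa=C_0L$ gives $\psi'\le C_0e^{-L}$, and the choice $\kappa=-C_0L$ gives $\psi'\ge-C_0e^{-L}$. Both assertions follow, because $\psi(0)=\E f(Z-y-\kappa)$ and $\psi(1)=\E f(S-y)$.
\end{proof}

It remains to remove the smoothing.

\begin{lemma}\label{lem:rect}
Suppose that~\eqref{eq:cond} holds in $\R^d$ for some $\delta>0$ and $L\ge\log(2d)$, and that $\min_j\Sigma_{j,j}\ge b^2>0$. Then every random vector $T$ in $\R^d$ defined on the same probability space as $S$ satisfies
\[
\sup_{H\in\mc H}|\P(T\in H)-\P(Z\in H)|\le C\Big(\frac{\delta L\,\E\|Z\|_\infty}{b^2}+e^{-L}+\P(\|T-S\|_\infty>\delta L)\Big).
\]
\end{lemma}

\begin{proof}
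By scaling we may take $\delta=1$. Replacing every vector $x$ by $(x,-x)$ preserves the hypotheses and the right-hand side, and turns hyperrectangles into orthants $\{x\le y\}$ in dimension $p=2d$. By monotone limits it suffices to treat $y\in\R^p$.

Put $g(a)=\E f(Z-y-a)$ for $a\in\R$. By~\eqref{eq:d12} and Lemma~\ref{lem:anti}, $0\le g'\le b^{-2}\E\|Z\|_\infty$. Let $q=e^{-L}+\P(\|T-S\|_\infty>L)$. Then~\eqref{eq:smooth} gives
\begin{gather*}
\E f(S-y+3L)-q\le\P(T\le y)\le\E f(S-y-3L)+q,\\
g(-2L)-q\le\P(Z\le y)\le g(2L)+q.
\end{gather*}
By Lemma~\ref{lem:drift}, both probabilities therefore lie between $g(-a)-(C_0+1)q$ and $g(a)+(C_0+1)q$, where $a=(C_0+3)L$. Finally, $g(a)-g(-a)\le2ab^{-2}\E\|Z\|_\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}

Keep the normalization and notation of Appendix~\ref{app:coupling}, and recall that $M^{-m}\le\eps$. Clipping preserves signs, does not increase absolute values, and has no effect on $[-M,M]$. Hence
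\[
|X_{1,j}-Y_{1,j}|\le\frac{|X_{1,j}|^m}{M^{m-1}},\qquad|X_{1,j}X_{1,k}-Y_{1,j}Y_{1,k}|\le\frac{|X_{1,j}|^m\vee|X_{1,k}|^m}{M^{m-2}}.
\]
Moreover, $\E Y_{1,j}^4$ is at most $1$ if $m\ge4$ and at most $M^{4-m}$ if $m<4$. Consequently,
\begin{equation}\label{eq:mom}
|\E Y_{1,j}|\le\eps M,\qquad|\operatorname{Cov}(Y_{1,j},Y_{1,k})-\Sigma_{j,k}|\le3\eps M^2,\qquad\E Y_{1,j}^4\le1+\eps M^4.
\end{equation}
Set
\[
\xi_i=\frac{Y_i-\E Y_i}{\sqrt n},\qquad S=\sum_{i=1}^n\xi_i,\qquad L=\log(dn),\qquad r=\sqrt n\,\eps M+(L^3/n)^{1/4}.
\]
By~\eqref{eq:mom} and the definition of $r$,
\begin{gather*}
\|\xi_i\|_\infty\le\frac{2M}{\sqrt n}\le\frac{2r}{\eps n},\qquad|\E S_jS_k-\Sigma_{j,k}|\le3\eps M^2\le\frac{3r^2}{\eps n},\\
\sum_i\E\xi_{i,j}^4\le\frac{16(1+\eps M^4)}n\le\frac{16r^4}{L^3}+\frac{16r^4}{(\eps n)^3}.
\end{gather*}
Since $\eps n\ge\lambda_2L$, the conditions~\eqref{eq:cond} hold with $\delta=Ar/L$ for a constant $A=A(\lambda_2)$, which we take to be at least $11$. By Lemma~\ref{lem:clip} and the first bound in~\eqref{eq:mom}, $\|S_{n,W}-S\|_\infty\le7r\le\delta L$ with probability at least $1-1/n$. Lemma~\ref{lem:rect} with $T=S_{n,W}$ thus yields
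\[
\rho_{n,W}\le C\big(r\,\E\|Z\|_\infty+1/n\big)\le Cr\sqrt{\log(d)},
\]
where we used $\E\|Z\|_\infty\le\sqrt{2\log(2d)}$, $d\ge2$ and $1/n\le r$. This is~\eqref{eq:main}, because $\eps M=K^{1/m}\eps^{1-1/m}$.

To obtain~\eqref{eq:KP}, apply subadditivity of $z\mapsto z^{1-1/m}$ to~\eqref{eq:eps}, and note that $L/n<1/(2\lambda_2)$ implies
\[
\log^2(d)\,\frac{L^3}n\le\frac{L^5}n\le(2\lambda_2)^{-\frac2m}\frac{L^{5-\frac2m}}{n^{1-\frac2m}}.
\]
In the same way,~\eqref{eq:main} gives
\[
\rho_{n,W}\le C\bigg(\sqrt{n\log(d)}\,\overline\eta_n^{1-\frac1m}+\Big[\frac{L^{3-\frac2m}}{n^{1-\frac2m}}\Big]^{\frac12}+\Big[\frac{L^5}n\Big]^{\frac14}\bigg).
\]
Under the hypotheses of the last assertion, $L=o(n^\gamma)$ and $\eps_n\to0$. So this bound applies for large $n$, and all three terms tend to zero.\qed

\section{Proof of Theorem~\ref{thm:trim}}

Normalize as before and let $\theta=2(\lceil\eps n\rceil-1)/n\le2\eps$. The $j$th winsorized mean equals $(1-\theta)\bar X_{T,j}+\theta(\hat\alpha_j+\hat\beta_j)/2$. On the event of Lemma~\ref{lem:clip}, the numbers $\hat\alpha_j$, $\hat\beta_j$ and $\bar X_{T,j}$ lie in $[-M,M]$, so $\|S_{n,T}-S_{n,W}\|_\infty\le4\sqrt n\,\eps M$. Hence $\|S_{n,T}-S\|_\infty\le11r\le\delta L$ on that event, and Appendix~\ref{app:proof} applies with $T=S_{n,T}$.\qed

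\end{document}
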